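\documentclass[amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\p}{\partial}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Constraints on general two Higgs doublet models\\ from the minimal tension of domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tree-level tension of any domain wall in any two Higgs doublet model satisfies $\sigma\ge 2m^3/(3\lambda)$, where $m$ is the lightest scalar mass and $\lambda$ is the largest quartic coupling along a direction in field space. The bound is attained, and it holds in every renormalizable Higgs sector. For two doublets, perturbative unitarity turns it into $\sigma\ge m^3/4\pi$. A stable wall network is therefore excluded unless there is a scalar lighter than about $2$~MeV, whatever the other parameters and CP phases are. We also bound the tension from both sides for every degenerate two-doublet potential, with bounds that coincide when the scalar masses are equal, and we extend the lower bound to biased walls.
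\end{abstract}

\maketitle

\section{Introduction}

The 125 GeV boson behaves so far like the Higgs boson of the Standard Model (SM), but the data leave room for a larger scalar sector. The two Higgs doublet model (2HDM)~\cite{Lee,Branco} is the standard example. Its general potential has eleven physical parameters, so constraints which are insensitive to most of them are particularly useful.

Domain walls provide such a constraint. If the potential has two degenerate vacua, a wall network can form in the early Universe~\cite{Kibble}, and it conflicts with observation unless its tension $\sigma$ is below about $(1~{\rm MeV})^3$~\cite{ZKO}. Eto, Kurachi and Nitta~\cite{EKN,EKN2} used this to exclude the region of the CP-invariant, softly broken $\mathbb Z_2$ model in which CP or $\mathbb Z_2$ is spontaneously broken. Their argument takes for granted that the walls are heavy. The tension has been studied for particular symmetric potentials, mostly numerically~\cite{BBP,Chen,BPV,Fu}. Chen {\it et al.}~\cite{Chen} found typical values of $10^6~{\rm GeV}^3$ for CP walls. Battye, Pilaftsis and Viatic~\cite{BPV} found that $\mathbb Z_2$ walls become light enough to avoid dominating the Universe for $\tan\beta\gtrsim10^5$, with all scalars at the electroweak scale. Moreover, walls can lower their energy by developing charge-breaking or CP-violating cores~\cite{LP,Sassi,BCT}, so that a restricted ansatz gives only an upper bound on $\sigma$. An exclusion needs a lower bound.

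In this paper we supply that bound, for all potentials and all field configurations. If $m$ is the lightest scalar mass and $\lambda$ is the largest quartic coupling along a direction in field space, then
\be
\sigma\ \ge\ \frac{2m^3}{3\lambda}\ \ge\ \frac{m^3}{4\pi},
\label{eq:main}
\ee
where the second step uses perturbative unitarity. Both constants are optimal. The middle expression is the familiar tension of the one-field $\phi^4$ kink, and our statement is that additional scalar and gauge fields can never lower it. This extends the exclusion of Ref.~\cite{EKN} to the general 2HDM, identifies its only exception, and closes the window of Ref.~\cite{BPV}. We also prove $m\mathcal A\le\sigma\le m_3\mathcal A$, where $m_3$ is the largest neutral scalar mass and $\mathcal A$ is an elementary function of the two vacuum expectation values (VEVs).

The closest precedent for our method is the work of Aravind, Lorshbough and Paban~\cite{ALP}, who bounded the barrier integral of a multi-field bounce by a radial comparison potential, given ranges for the cubic and quartic coefficients. We use a radial comparison too. Here the stability of the vacuum controls the cubic terms, which makes the result sharp and independent of the number of fields. The vacuum structure of the 2HDM is also known~\cite{Ivanov,BFS,IS}, including the existence of degenerate vacua that no symmetry of the Lagrangian relates. We rederive the part we need in a form adapted to walls.

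Section~\ref{sec:model} fixes the assumptions and bounds $\lambda$. In Sec.~\ref{sec:bound} we prove Eq.~(\ref{eq:main}) and its extension to biased walls. In Sec.~\ref{sec:vacua} we write every degenerate potential as a sum of squares, and in Sec.~\ref{sec:walls} we use this form to obtain the two-sided bounds. The cosmological consequences are drawn in Sec.~\ref{sec:cosmology}, and Sec.~\ref{sec:summary} concludes.

\section{The model}
\label{sec:model}

Let $\Phi_1$ and $\Phi_2$ be canonically normalized doublets of equal hypercharge, and let $K_{ij}=\Phi_i^\dagger\Phi_j$. The positive semidefinite matrix $K$ labels the gauge orbits. Up to a constant, the general potential is
\be
V&=&m_{11}^2K_{11}+m_{22}^2K_{22}-\left(m_{12}^2K_{12}+{\rm h.c.}\right)+V_4,\nonumber\\
V_4&=&\frac{\beta_1}{2}K_{11}^2+\frac{\beta_2}{2}K_{22}^2+\beta_3K_{11}K_{22}+\beta_4|K_{12}|^2
+\left\{\frac{\beta_5}{2}K_{12}^2+(\beta_6K_{11}+\beta_7K_{22})K_{12}+{\rm h.c.}\right\}.
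\label{eq:V}
\ee
We impose neither $\mathbb Z_2$ nor CP, and we work at tree level and zero temperature. We assume that our vacuum is neutral, with ${\rm Tr}\,K=v^2/2$ and $v\simeq246$~GeV, and that it is a global minimum. The constant is chosen so that $V=0$ there, hence $V\ge0$ everywhere. The neutral scalar masses in this vacuum are $m_1\le m_2\le m_3$, the charged one is $m_\pm$, and we take
\be
m=\min(m_1,m_\pm)>0 .
\ee
We collect the real components into $\phi\in\mathbb R^8$, with $|\phi|^2=2\,{\rm Tr}\,K$ and kinetic term $\frac12|D_\mu\phi|^2$, and define the basis-independent coupling
\be
\lambda=8\max_{|\phi|=1}V_4(\phi).
\ee
In the SM this normalization gives $m_h^2=\lambda v^2$.

Unitarity limits $\lambda$. The condition $|\re a_0|\le1/2$ on high-energy scalar scattering requires all eigenvalues of the coupling matrices of Ref.~\cite{GI} to be at most $8\pi$ in modulus. We need only the two isosinglet channels. In any doublet basis, the one with nonzero hypercharge has the eigenvalue $\beta_3-\beta_4$. The one with zero hypercharge is a Hermitian $4\times4$ matrix with the principal submatrix
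\be
\begin{pmatrix}3\beta_1&2\beta_3+\beta_4\\2\beta_3+\beta_4&3\beta_2\end{pmatrix}.
\ee
Given any $\phi$, neutral or not, choose the basis in which $K$ is diagonal. Then
\be
6V_4&=&\left[3\beta_1K_{11}^2+3\beta_2K_{22}^2+2(2\beta_3+\beta_4)K_{11}K_{22}\right]+2(\beta_3-\beta_4)K_{11}K_{22}\nonumber\\
&\le&8\pi\left(K_{11}^2+K_{22}^2\right)+16\pi K_{11}K_{22}=2\pi|\phi|^4,
\ee
and therefore
\be
\lambda\le\frac{8\pi}{3}.
\label{eq:unit}
\ee

Suppose now that there is a second local minimum, not gauge equivalent to ours, with energy density $\epsilon\ge0$. We define the tension by
\be
\sigma=\inf\int dz\,\sqrt{2(V-\epsilon)_+}\;|D_z\phi| ,
\label{eq:sigma}
\ee
where $(\cdot)_+$ is the positive part and the infimum runs over all scalar and gauge fields which connect the two minima. For $\epsilon=0$ this is the least energy per unit area of a wall. Indeed, the energy density is at least $\frac12|D_z\phi|^2+V\ge\sqrt{2V}\,|D_z\phi|$, and equality is reached by going to the gauge $A_z=0$ and parametrizing the path so that $|\p_z\phi|=\sqrt{2V}$. A lower bound on $\sigma$ thus applies along every line that crosses a wall, even if the wall is curved, moves, or carries a condensate or a current. For small $\epsilon>0$, Eq.~(\ref{eq:sigma}) is the usual thin-wall tension~\cite{Coleman}.

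\section{Minimal tension of domain walls}
\label{sec:bound}

Let $r(\phi)$ be the Euclidean distance from $\phi$ to the gauge orbit of our vacuum. It is gauge invariant and obeys $|r(\phi)-r(\tilde\phi)|\le|\phi-\tilde\phi|$. Working in the gauge $A_z=0$, we find
\be
|\p_zr|\le|D_z\phi| .
\label{eq:lip}
\ee
Write $\phi=\phi_0+rn$, where $\phi_0$ is a nearest point of the orbit and $|n|=1$. On the straight line through $\phi_0$ in the direction $n$, the potential is a polynomial,
\be
2V(\phi_0+rn)=\mu^2r^2+2br^3+\zeta^2r^4 ,\qquad \mu,\zeta\ge0.
\ee
The vector $n$ is orthogonal to the orbit, so it has no would-be Nambu-Goldstone (NG) component and $\mu\ge m$. The quartic coefficient is $\zeta^2=2V_4(n)\le\lambda/4$. Finally, $V\ge0$ on the whole line, which requires $|b|\le\mu\zeta$. For $r\ge0$ it follows that
\be
2V\ge r^2(\mu-\zeta r)^2,\qquad \frac{dV}{dr}\ge r(\mu-\zeta r)(\mu-2\zeta r).
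\label{eq:ray}
\ee
Let $L=2m/\sqrt\lambda$, so that $\zeta\le m/L$. The first inequality gives a barrier in every direction:
\be
\sqrt{2V(\phi)}\ \ge\ f(r)\equiv mr\left(1-\frac rL\right)\qquad{\rm for}\quad r(\phi)\le L .
\label{eq:barrier}
\ee
The second shows that there is no stationary point with $0<r<L/2$.

The maximum of $f^2/2$ is $\epsilon_0=m^4/(8\lambda)$. For $\epsilon<\epsilon_0$, the equation $f=\sqrt{2\epsilon}$ has two roots $r_-<L/2<r_+\le L$, with
\be
(r_+-r_-)^2=L^2\left(1-\sqrt{\epsilon/\epsilon_0}\right).
\ee
The second minimum has $r\ge L/2$ and $V=\epsilon$, so by Eq.~(\ref{eq:barrier}) it has $r\ge r_+$. Every wall therefore crosses the whole interval $[r_-,r_+]$. On this interval,
\be
\sqrt{2(V-\epsilon)}\ \ge\ f-\sqrt{2\epsilon}\ =\ \frac mL(r-r_-)(r_+-r).
\ee
Integrating with the help of Eq.~(\ref{eq:lip}) gives $\sigma\ge m(r_+-r_-)^3/(6L)$, that is,
\be
\sigma\ \ge\ \frac{2m^3}{3\lambda}\left(1-\frac{\sqrt{8\lambda\epsilon}}{m^2}\right)^{3/2}
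\qquad{\rm for}\quad 0\le\epsilon<\frac{m^4}{8\lambda}.
\label{eq:biased}
\ee
Setting $\epsilon=0$ and using Eq.~(\ref{eq:unit}) proves Eq.~(\ref{eq:main}).

To see that the bound is attained, consider the $\mathbb Z_2$-symmetric potential
\be
V=\frac{\beta_1}{2}\left(K_{11}-\frac{w_1^2}{2}\right)^2+\frac{\beta_2}{2}\left(K_{22}-\frac{w_2^2}{2}\right)^2
+\frac{2M^2}{v^2}\left[K_{11}K_{22}-(\re K_{12})^2\right],
\label{eq:example}
\ee
with $w_1^2+w_2^2=v^2$. The CP-even masses are $\sqrt{\beta_i}\,w_i$, and the other scalars have mass $M$. Take $\beta_1\ge\max(\beta_2,2M^2/v^2)$, which gives $\lambda=\beta_1$, and take $w_1$ so small that $m=\sqrt{\beta_1}\,w_1$. The configuration
\be
\Phi_1=\frac{1}{\sqrt2}\begin{pmatrix}0\\w_1\tanh(mz/2)\end{pmatrix},\qquad
\Phi_2=\frac{1}{\sqrt2}\begin{pmatrix}0\\w_2\end{pmatrix}
\ee
has tension $2mw_1^2/3=2m^3/(3\lambda)$. Unitarity allows $\beta_1\to8\pi/3$ as the other quartic couplings tend to zero, so the constant $1/4\pi$ cannot be raised either.

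The proof of Eq.~(\ref{eq:biased}) used only that $V$ is a non-negative quartic polynomial and that the gauge group is compact. The bound therefore holds for any renormalizable scalar sector, including sectors with cubic couplings.\footnote{If a continuous global symmetry is spontaneously broken, one measures $r$ from the orbit of the full connected symmetry group, and $m$ is the lightest mass apart from the exact NG bosons.} Only Eq.~(\ref{eq:unit}) is special to two doublets. In a general sector, elastic scattering of the real field which maximizes $V_4$ has $|a_0|=3\lambda/32\pi$ at high energy, with gauge couplings neglected as usual. This gives $\lambda\le16\pi/3$ and, for degenerate vacua, $\sigma\ge m^3/8\pi$.

\section{Degenerate vacua}
\label{sec:vacua}

For two doublets we can say much more, because the second vacuum can be located exactly. In this section and the next we use the Higgs basis~\cite{HO}, in which only the first doublet has a VEV in our vacuum. We write the doublets as $H_i$ and the quartic couplings as $Z_i$, and now $K_{ij}=H_i^\dagger H_j$. Stationarity gives $m_{11}^2=-Z_1v^2/2$ and $m_{12}^2=Z_6v^2/2$. The charged mass is given by $m_\pm^2=m_{22}^2+Z_3v^2/2$, and the neutral mass matrix is
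\be
\mathcal M^2=v^2\begin{pmatrix}
Z_1&\re Z_6&-\im Z_6\\
\re Z_6&\frac{m_\pm^2}{v^2}+\frac12(Z_4+\re Z_5)&-\frac12\im Z_5\\
-\im Z_6&-\frac12\im Z_5&\frac{m_\pm^2}{v^2}+\frac12(Z_4-\re Z_5)
\end{pmatrix}.
\ee
Introduce the gauge-invariant quantities
\be
q=\frac1v\left(K_{11}-\frac{v^2}{2},\ 2\,\re K_{12},\ 2\,\im K_{12}\right),\qquad \chi^2=\frac{4\det K}{v^2}\ge0 .
\ee
With the identity $2K_{22}=\chi^2+q_2^2+q_3^2-4q_1K_{22}/v$, Eq.~(\ref{eq:V}) becomes
\be
V=\frac12q^T\mathcal M^2q+\frac12m_\pm^2\chi^2+vK_{22}\,c\cdot q+\frac{Z_2}{2}K_{22}^2,\qquad
c=\left(Z_3-\frac{2m_\pm^2}{v^2},\ \re Z_7,\ -\im Z_7\right).
\ee
Completing the square, we obtain the exact expression
\be
V=\frac12\varphi^T\mathcal M^2\varphi+\frac12m_\pm^2\chi^2+\frac{\Delta}{2}K_{22}^2,
\label{eq:sos}
\ee
where
\be
\varphi=q-\frac{K_{22}}{v}\,a,\qquad a=-v^2\mathcal M^{-2}c,\qquad \Delta=Z_2-v^2c^T\mathcal M^{-2}c .
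\ee
We write $a=(k,\,p\cos\delta,\,p\sin\delta)$ with $p\ge0$.

The equations $\varphi=\chi=0$ imply either $K_{22}=0$, which is our vacuum, or $(p^2-4k)K_{22}=2v^2$. A second solution thus exists precisely when $p^2>4k$. With $s=\sqrt{p^2-4k}$, it is the point of the real plane
\be
H_1=\frac{1}{\sqrt2}\begin{pmatrix}0\\x\end{pmatrix},\qquad H_2=\frac{e^{i\delta}}{\sqrt2}\begin{pmatrix}0\\y\end{pmatrix}
\label{eq:plane}
\ee
with coordinates
\be
(x,y)=\frac vs\,(p,2)\equiv v'(\cos\gamma,\sin\gamma),\qquad 0<\gamma\le\frac\pi2 .
\label{eq:second}
\ee
Here $v'$ is its electroweak scale, and $\gamma$ is the angle between the two VEVs in doublet space. If $K^0$ and $K'$ are the two values of $K$, then in any basis $\cos^2\gamma={\rm Tr}(K^0K')/({\rm Tr}K^0\,{\rm Tr}K')$.

Every degenerate vacuum arises in this way. Let $K'\ne K^0$ be any zero of $V$. If $K'$ had rank two, it would be an unconstrained local minimum of the quadratic function $V(K)$. Then $V(K)$ would be convex and would vanish on the segment from $K'$ to $K^0$, contradicting $m>0$. Also $K'_{22}\ne0$, since $V=Z_1v^2q_1^2/2$ when $K_{22}=0$. Hence $K'$ is a smooth point of the surface $\chi^2=0$. The function $U=V-m_\pm^2\chi^2/2$ then obeys $\nabla_KU=\eta\nabla_K\chi^2$ at $K'$, for some Lagrange multiplier $\eta$. Contract this equation with $K'-K^0$. Since $U$ is a homogeneous quadratic form in $K-K^0$, the left side gives $2U(K')=0$, while the right side gives $-2\eta K'_{22}$. Thus $\eta=0$ and $\nabla_KU=0$. As $(\varphi,K_{22})$ are linear coordinates for $K-K^0$, this means $\varphi=0$ and $\Delta=0$.

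The potentials therefore fall into three cases.\\

\noindent$\bullet$ Case A: $p^2\le4k$

Our vacuum is the only global minimum.\\

\noindent$\bullet$ Case B: $p^2>4k$ and $\Delta>0$

The global minimum is again unique. The point (\ref{eq:second}) has $V=2\Delta v^4/s^4$, and to first order in $\Delta$ this is the bias $\epsilon$ of a false vacuum. (Negative $\Delta$ would violate $V\ge0$.)\\

\noindent$\bullet$ Case C: $p^2>4k$ and $\Delta=0$

There are exactly two degenerate vacua, and walls between them are topologically stable.\\

The condition $\Delta=0$ is equivalent to the vanishing of the metastability discriminant of Ivanov and Silva~\cite{IS}, which is proportional to $m_1^2m_2^2m_3^2\Delta$. What matters for walls is the content of Eq.~(\ref{eq:sos}): in Case C, the whole potential is fixed by the mass matrices in our vacuum and by the position of the other vacuum.

\section{Domain walls in the general model}
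\label{sec:walls}

We now take Case C and reduce the wall problem to two fields. For an arbitrary configuration, let $X=(x,y)=(\sqrt{2K_{11}},\sqrt{2K_{22}})$. These are the norms of the two doublets, so $|\p_zX|\le|D_z\phi|$ by the same argument as for Eq.~(\ref{eq:lip}). Define
\be
F=(F_1,F_2)=\frac{1}{2v}\left(x^2-v^2-ky^2,\ \ 2xy-py^2\right).
\ee
Then $\varphi_1=F_1$, and $|K_{12}|^2\le K_{11}K_{22}$ gives
\be
\varphi_2^2+\varphi_3^2+\chi^2=\frac{4K_{11}K_{22}-4pK_{22}\,\re(e^{-i\delta}K_{12})+p^2K_{22}^2}{v^2}\ \ge\ F_2^2 .
\label{eq:reduce}
\ee
It follows from Eq.~(\ref{eq:sos}) that $2V\ge m^2|F|^2$ for all fields. On the plane (\ref{eq:plane}), where $x$ and $y$ may have either sign, we have $\chi=0$ and $\varphi=(F_1,F_2\cos\delta,F_2\sin\delta)$, so that $2V\le m_3^2|F|^2$ there.

The function $|F|^2$ has a superpotential for every $k$ and $p$. To construct it, let $\tau_\pm=(-p\pm s)/2$ be the roots of $\tau^2+p\tau+k=0$, and put
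\be
\nu_\pm=(1,\tau_\pm),\qquad N_\pm=|\nu_\pm|,\qquad u_\pm=\nu_\pm\cdot X,\qquad P(u)=\frac{(u-v)^2(u+2v)}{6v}.
\ee
Note that $N_+\le N_-$. The quadratic equation for $\tau_\pm$ implies
\be
\nu_\pm\cdot F=\frac{u_\pm^2-v^2}{2v}=\frac{dP}{du}(u_\pm).
\label{eq:nuF}
\ee
Hence the cubic polynomial
\be
W=\frac{N_-}{sN_+}P(u_+)-\frac{N_+}{sN_-}P(u_-)
\ee
satisfies
\be
\nabla_XW=OF,\qquad O=\frac{N_+N_-}{s}\left(\frac{\nu_+\nu_+^T}{N_+^2}-\frac{\nu_-\nu_-^T}{N_-^2}\right).
\ee
The $2\times2$ matrix $O$ is symmetric and traceless. Since $N_+^2N_-^2-(\nu_+\cdot\nu_-)^2=s^2$, it has ${\rm Tr}\,O^2=2$. It is therefore orthogonal, and $|\nabla W|=|F|$.\footnote{For $p=0$, $W$ reduces to the two-field cubic superpotential studied in Refs.~\cite{Bazeia,SV}.}

Our vacuum is at $(u_+,u_-)=(v,v)$, where $W=0$. The other is at $(v,-v)$, where $W=-\mathcal A$ with
\be
\mathcal A=\frac{2v^2N_+}{3sN_-}
=\frac13\,vv'\sin\gamma\,\sqrt{\frac{v^2+v'^2-2vv'\cos\gamma}{v^2+v'^2+2vv'\cos\gamma}} .
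\label{eq:A}
\ee
Here we used $\tau_\pm=(\pm v-v'\cos\gamma)/(v'\sin\gamma)$. Bogomolny's argument~\cite{Bogomolny} now gives $\sqrt{2V}\,|D_z\phi|\ge m|\p_zW|$ for every configuration, and thus $\sigma\ge m\mathcal A$.

For the upper bound we need a line of steepest descent of $W$ which joins the two vacua in the plane (\ref{eq:plane}). Consider the region
\be
\Omega=\left\{\,W<0,\quad u_+>-v,\quad -2v<u_-<v\,\right\}.
\ee
We have $P\ge0$ for $u\ge-2v$, with zeros at $v$ and $-2v$, and $P\le P(-v)=P(2v)$ for $u\le2v$. Since $N_+\le N_-$, points of $\Omega$ have $P(u_+)<P(2v)$, so $u_+<2v$ and $\Omega$ is bounded. The same facts give $W\ge0$ on the edges $u_+=-v$, $u_-=v$ and $u_-=-2v$, so a descending line cannot leave $\Omega$. Our vacuum is a nondegenerate saddle of $W$, and its descending branch with $u_-<v$ enters $\Omega$. This branch must converge to a critical point with $W<0$. Of the four critical points $u_\pm^2=v^2$, only the second vacuum has $W<0$. Along this line $\int|F|\,|dX|=\mathcal A$, and we conclude that
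\be
m\,\mathcal A\ \le\ \sigma\ \le\ m_3\,\mathcal A .
\label{eq:two}
\ee

When $m_1=m_2=m_3\le m_\pm$, the tension is exactly $m\mathcal A$. The wall then solves $\p_zX=-m\nabla W$ and is an absolute minimum of the energy, so no charge-breaking or CP-violating core can lower it. Since $\mathcal M^2$, $m_\pm$ and $a$ are independent parameters, both sides of Eq.~(\ref{eq:two}) are attained for every $v'$ and $\gamma$.

If a symmetry of the Lagrangian relates the vacua, then $v'=v$ and
\be
\mathcal A=\frac23v^2S^2,\qquad S=\sin\frac\gamma2,\qquad C=\cos\frac\gamma2 .
\label{eq:Asym}
\ee
In this situation the bounds can be tightened in the alignment limit $Z_6=0$, where $m_h^2=Z_1v^2$. Let $M_<$ be the smallest mass among the additional scalars, and let $M_>$ be the larger of the two additional neutral masses. Equations~(\ref{eq:reduce}) and (\ref{eq:nuF}) and the Cauchy-Schwarz inequality give
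\be
2V\ \ge\ m_h^2F_1^2+M_<^2F_2^2\ \ge\ \frac{[dP/du\,(u_-)]^2}{m_h^{-2}+\tau_-^2M_<^{-2}} ,
\ee
with $\tau_-=-C/S$. We integrate this using $|\p_zu_-|\le|D_z\phi|/S$. For an upper bound we take the straight path $X=(v,0)+\ell d$ with $d=2vS(-S,C)$ and $0\le\ell\le1$, on which $F=\ell(1-\ell)d$. The result is
\be
\left(\frac{S^2}{m_h^2}+\frac{C^2}{M_<^2}\right)^{-1/2}\ \le\ \frac{\sigma}{\mathcal A}\ \le\ \left(S^2m_h^2+C^2M_>^2\right)^{1/2}.
\label{eq:aligned}
\ee
For $\mathbb Z_2$ walls $S=\min(\sin\beta,\cos\beta)$, where $\tan\beta$ is the ratio of VEVs in the $\mathbb Z_2$ basis. As an example, benchmark A of Ref.~\cite{BCT} has $\tan\beta=0.85$ and all additional masses equal to $200$~GeV. Equation~(\ref{eq:aligned}) gives $0.347\le\sigma/(m_hv^2)\le0.387$ without solving any field equation.

\section{Cosmological constraint on the scalar spectrum}
\label{sec:cosmology}

As in Refs.~\cite{EKN,Chen,BPV}, we assume that both minima were populated in the early Universe. The bounds on $\sigma$ are exact statements about the classical theory, while the cosmological limits combined with them below are the standard order-of-magnitude ones.

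Consider stable walls first. A wall between gauge-inequivalent vacua cannot be removed by nucleating a string loop. At most it is replaced by a lighter wall~\cite{EKN}, which still obeys Eq.~(\ref{eq:main}). The requirement $\sigma<\sigma_{\max}$ then gives
\be
m\ <\ (4\pi\sigma_{\max})^{1/3}\simeq2.3~{\rm MeV}\left(\frac{\sigma_{\max}}{1~{\rm MeV}^3}\right)^{1/3}.
\label{eq:constraint}
\ee
{\it Every 2HDM which satisfies perturbative unitarity and produces a stable wall network is excluded, unless it contains a scalar this light.} No mixing angle, phase or soft-breaking parameter enters. If the 125~GeV boson is the lightest scalar, then $\sigma\ge1.55\times10^5~{\rm GeV}^3$, fourteen orders of magnitude above the limit. The exception cannot be removed by considering the tension alone. The potential (\ref{eq:example}) with $w_1\lesssim1$~MeV has sufficiently light walls, while all its other scalars can remain at the electroweak scale.

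Let us compare this with earlier constraints. For $\beta_6=\beta_7=0$ and real parameters, Ref.~\cite{EKN} defines an angle $\xi\in[0,\pi]$ by $\tan\xi=2m_{12}^2/(\beta_5|K^0_{12}|)$ in the $\mathbb Z_2$ basis, and excludes $0\le\xi<\tan^{-1}4$ and $\xi=\pi$. In the first range the vacua are related by $K_{12}\to K_{12}^*$, with $\cos(\arg K^0_{12})=\frac14\tan\xi$. At $\xi=\pi$ they are related by $K_{12}\to-K_{12}$. In both cases
\be
\sin^2\gamma=\sin^22\beta\left(1-\frac{\tan^2\xi}{16}\right).
\ee
Since $\mathcal A\ge v^2\sin^2\gamma/6$, a point of this region can survive only if it satisfies Eq.~(\ref{eq:constraint}) and also
\be
m\,\sin^22\beta\left(1-\frac{\tan^2\xi}{16}\right)<\frac{6\sigma_{\max}}{v^2}\simeq10^{-4}~{\rm eV}.
\ee

Our constraint also reaches potentials which the criterion in terms of $\xi$ allows. Take
\be
V=\lambda_a\left(\rho K_{11}+\frac{K_{22}}{\rho}-\omega_0\right)^2+\lambda_b\left[\re(K_{12}-\omega)\right]^2+\lambda_c\left[\im(K_{12}-\omega)\right]^2+\lambda_d\det K ,
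\label{eq:extra}
\ee
with positive $\lambda_{a,b,c,d}$ and $\rho$, and with $0<2|\omega|<\omega_0$. It has two zeros, which form a degenerate pair of the type described in Ref.~\cite{Ivanov}. Its parameters include $\beta_6=\beta_7=0$, $\beta_5=(\lambda_b-\lambda_c)/2$ and $m_{12}^2=\lambda_b\re\omega-i\lambda_c\im\omega$. For $\lambda_b=\lambda_c$ and $\omega>0$ it lies at $\xi=\pi/2$, inside the allowed region of Ref.~\cite{EKN}. The degeneracy also persists when the phases of $m_{12}^2$ and $\beta_5$ cannot both be removed. Equations~(\ref{eq:main}) and (\ref{eq:two}) cover all of these walls, as well as those with $\beta_{6,7}\ne0$.

Reference~\cite{BPV} imposes the weaker condition that walls do not dominate today, which for one wall per horizon means $\sigma\lesssim3\times10^{-5}~{\rm GeV}^3$. By Eq.~(\ref{eq:main}), meeting it with $m\ge100$~GeV requires $\lambda>10^{10}$. The window at $\tan\beta\gtrsim10^5$ with electroweak-scale masses is therefore closed, and no analogous window exists anywhere in the general 2HDM. Even this weaker condition requires $m\lesssim70$~MeV.

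Next consider biased walls, which annihilate at a time of order $\sigma/\epsilon$~\cite{Saikawa}. If this must happen before a time $t_*\gg1/m$, Eq.~(\ref{eq:biased}) gives
\be
\epsilon\ \gtrsim\ \frac{m^3}{4\pi t_*}\simeq10^{-17}~{\rm GeV}^4\left(\frac{m}{125~{\rm GeV}}\right)^3\left(\frac{0.01~{\rm s}}{t_*}\right).
\label{eq:eps}
\ee
The last factor in Eq.~(\ref{eq:biased}) is negligibly different from one at such small $\epsilon$. The reference value of $t_*$ is the one conventionally taken for nucleosynthesis. If the bias comes from the potential and $v'\simeq v$, then $\epsilon\simeq\Delta v^4\sin^4\gamma/8$. To leading order in $\Delta$, Eq.~(\ref{eq:two}) and $(1-\cos\gamma)(1+\cos\gamma)^2\le32/27$ give $\sigma/\epsilon\ge9m/(4\Delta v^2)$, so that
\be
\Delta\ \gtrsim\ \frac{9m}{4v^2t_*}\simeq3\times10^{-25}\left(\frac{m}{125~{\rm GeV}}\right)\left(\frac{0.01~{\rm s}}{t_*}\right).
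\ee
This single basis-independent condition applies both to the explicit CP breaking studied in Ref.~\cite{Chen} and to the soft $\mathbb Z_2$ breaking studied in Ref.~\cite{BPV}.

Quantum effects can contribute to $\epsilon$. A degeneracy which is not protected by a symmetry of the full theory, such as that of Eq.~(\ref{eq:extra}) with $\rho\ne1$, is generically lifted by loops. Depending on the Yukawa couplings, QCD can also split $\mathbb Z_2$ and CP vacua~\cite{PTWW,KR}. We have not computed these contributions. Equation~(\ref{eq:constraint}) applies when the total bias is too small to remove the network, and Eq.~(\ref{eq:eps}) states how much any such mechanism has to supply.

\section{Conclusion and outlook}
\label{sec:summary}

We have shown that, in a renormalizable Higgs sector, no domain wall is lighter than the $\phi^4$ kink built from the lightest mass and the largest quartic coupling. In the 2HDM this gives the optimal bound $\sigma\ge m^3/4\pi$. The domain wall constraint thereby becomes a condition on one observable, valid for the most general potential: a stable network requires a scalar with a mass of about $2$~MeV or less. We have also determined the tension in every degenerate 2HDM to within the ratio $m_3/m$, and exactly when this ratio is one.

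Two questions remain. The first is the size of loop corrections to the tension, which need not be small close to the unitarity limit or for a very light scalar. They could shift the threshold in Eq.~(\ref{eq:constraint}), although for electroweak-scale masses the margin is very large. The second is whether the corner with an MeV scalar survives laboratory and astrophysical searches. This depends on the Yukawa sector, and a negative answer would exclude stable wall networks in the 2HDM altogether.

\end{document}
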